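\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Bi-ordering $BF$ by deleting strands]{Bi-ordering the pure braided Thompson's group by deleting strands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Burillo and Gonz\'alez-Meneses that the pure braided Thompson's group $BF$ is bi-orderable. The sign of a pure braid is read from its first nontrivial sub-braid, which does not change when a strand is split.
\end{abstract}

\maketitle

\section*{Introduction}

The pure braid groups $P_n$ are among the best known examples of bi-orderable groups. Their bi-orderability follows from the work of Falk and Randell~\cite{FR}, see~\cite{RZ}, and an explicit bi-order was constructed by Kim and Rolfsen~\cite{KR}. Thompson's group $F$, for which we refer to~\cite{CFP}, is another classical example.

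Braids and Thompson's groups meet in the group $BV$ of Brin~\cite{brin} and Dehornoy~\cite{dehornoy}, and in its pure subgroup $BF$, studied by Brady, Burillo, Cleary and Stein~\cite{BBCS}. Burillo and Gonz\'alez-Meneses proved in~\cite{BGM} that $BF$ is bi-orderable. The difficulty is that an element of $BF$ determines its braid only up to splitting strands, so all the groups $P_n$ have to be bi-ordered in such a way that splitting preserves signs. They show that the Kim--Rolfsen orders have this property, by following a splitting through the Artin combing, the Magnus expansion and the lower central series of a free group. The theorem was later placed in more general frameworks by Ishida~\cite{ishida} and by Perego and Tarocchi~\cite{PT}, both of which take this property from~\cite{BGM}, and it was extended to infinitely braided groups by Cumplido~\cite{cumplido}.

The purpose of this paper is to prove the same result, Theorem~\ref{T:main} below, without that computation. We list the sets of strands in a fixed order, and attach to a nontrivial pure braid the first of its sub-braids which is nontrivial. Splitting a strand leaves this \emph{leading braid} exactly as it was, including its number of strands (Lemma~\ref{L:split}). Its sign may therefore be taken in any bi-order at all, and orders on different pure braid groups never have to be compared. The only theorem we quote is that each $P_n$ has some bi-order. This is also a starting point of~\cite{BGM}, but here nothing about the construction of that order is used.

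The passage from compatible orders on the groups $P_n$ to an order on $BF$ is that of~\cite{BGM}, and we include it in full. Ordering a group lexicographically through a list of homomorphisms is a classical device. Deletion of strands has also been applied to these groups before. Zaremsky~\cite{zaremsky} obtains normal subgroups of $BV$ from the pure braids all of whose sub-braids on $m$ strands are trivial, a condition which is preserved by splitting; this is the closest precedent we know for Lemma~\ref{L:split}. Zhao~\cite{zhao} uses deletion, as a left inverse of splitting, to prove that the group $PBV$ defined below is residually nilpotent. What we add is the leading braid and its use in ordering.

Section 1 recalls the groups, Section 2 defines the order on pure braids, and Section 3 contains the lemma and the theorem.

\section{The pure braided Thompson's groups}

A pure braid $p\in P_n$ is the homotopy class of a loop $(z_1(t),\ldots,z_n(t))$ of $n$-tuples of distinct complex numbers, based at an increasing $n$-tuple of real numbers. These base points form a convex set, so it does not matter which one is used. The path $z_j$ is the $j$-th strand of $p$. We need two operations, both of which are homomorphisms.

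The first one is \emph{deletion}. For a nonempty set $S\subset\{1,\ldots,n\}$, the \emph{sub-braid} $p_S\in P_{|S|}$ is obtained by keeping only the strands with indices in $S$, renumbered in increasing order.

The second one is \emph{splitting} the $i$-th strand. It produces a braid $p'\in P_{n+1}$ by inserting, right after $z_i$, the parallel strand $z_i+\varepsilon$, where $\varepsilon>0$ is smaller than all the distances $|z_j(t)-z_k(t)|$, $j\ne k$. Deleting the strand $i+1$ of $p'$ gives back $p$, so $p'$ is trivial if and only if $p$ is.

Consider now the triples $(T,p,U)$, where $T$ and $U$ are finite rooted binary trees with the same number $n$ of leaves, and $p\in P_n$. To \emph{expand} a triple is to add a caret to the $i$-th leaf of both trees and split the $i$-th strand of $p$, for some $i$. The elements of $BF$ are the triples, modulo the equivalence relation generated by expansions. Any two trees can be enlarged to a common one by adding carets, and the group operations are given by
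$$
(T,p,U)(U,q,W)=(T,pq,W),\qquad (T,p,U)^{-1}=(U,p^{-1},T).
$$
See~\cite{BBCS} for details. The same construction without the braids gives $F$, so there is a homomorphism
$$
\rho:BF\longrightarrow F,\qquad \rho(T,p,U)=(T,U).
$$
Its kernel is called $PBV$. It consists of the elements for which one representative, and hence every representative, has the form $(T,p,T)$.

\section{Orderings}

\subsection{Cones and known bi-orders}

A \emph{bi-order} on a group $G$ is a total order invariant under multiplication on both sides. By a \emph{cone} of $G$ we mean a subset $C$, closed under products and under conjugation in $G$, such that $G=C\sqcup\{1\}\sqcup C^{-1}$. Cones correspond to bi-orders, by the rule that $a<b$ when $a^{-1}b\in C$.

The group $F$ has a standard cone $F^+$. View $f\in F$ as a piecewise-linear homeomorphism of $[0,1]$, as in~\cite{CFP}. If $f\neq1$, let $[0,a]$ be the largest initial interval, possibly a point, on which $f$ is the identity, and put $f\in F^+$ when the slope just to the right of $a$ exceeds $1$. By the chain rule, this slope is inverted by inversion and unchanged by conjugation. For a product of two elements of $F^+$, look at the smaller of their two points $a$: the slopes there multiply, and their product exceeds $1$.

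For pure braids we use the following fact.

\begin{thm}[\cite{RZ,KR}]\label{T:Pk}
For every $k\ge1$, the group $P_k$ is bi-orderable.
\end{thm}

From now on we fix an arbitrary cone $C_k$ of $P_k$ for each $k$. No relation is assumed between the cones for different values of $k$.

\subsection{Ordering pure braids by their leading braids}

Order the nonempty finite sets of positive integers by the value of $\sum_{j\in S}2^j$. The list begins
$$
\{1\},\ \{2\},\ \{1,2\},\ \{3\},\ \{1,3\},\ \{2,3\},\ \{1,2,3\},\ \{4\},\ \ldots
$$
Equivalently, $R$ precedes $S$ when the largest number lying in exactly one of them lies in $S$. In particular, an increasing renumbering of the indices does not affect which of two sets comes first.

Given a nontrivial $p\in P_n$, let $S(p)$ be the first set $S\subset\{1,\ldots,n\}$ such that $p_S\ne1$. It exists because $p_{\{1,\ldots,n\}}=p$. The \emph{leading braid} of $p$ is
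$$
\ell(p)=p_{S(p)}.
$$
For instance, in terms of Artin's generators, the leading braid of $\sigma_1^{2}\sigma_2^{-2}\in P_3$ is $\sigma_1^2\in P_2$. A nontrivial commutator in $P_3$ is its own leading braid, since $P_1$ and $P_2$ are abelian.

We will say that $p$ is \emph{positive} if $p\neq 1$ and $\ell(p)\in C_{|S(p)|}$.

\begin{prop}\label{P:cone}
The positive braids in $P_n$ form a cone of $P_n$.
\end{prop}

\begin{proof}
Let $p\neq1$ and $S=S(p)$. Since deletions are homomorphisms, for every $q\in P_n$ we have $S(p^{-1})=S(q^{-1}pq)=S$, and
$$
\ell(p^{-1})=\ell(p)^{-1},\qquad \ell(q^{-1}pq)=q_S^{-1}\,\ell(p)\,q_S .
$$
Thus exactly one of $p$ and $p^{-1}$ is positive, and conjugates of positive braids are positive.

Now let $p$ and $q$ be positive, and let $S$ be the earlier of $S(p)$ and $S(q)$. Then $(pq)_R=1$ for every $R$ preceding $S$. The braids $p_S$ and $q_S$ lie in $C_{|S|}\cup\{1\}$ and are not both trivial, so $(pq)_S\in C_{|S|}$. Hence $S(pq)=S$, and $pq$ is positive.
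\end{proof}

\section{The main theorem}

Everything rests on the observation that the first nontrivial sub-braid never uses the second of two parallel strands.

\begin{lem}\label{L:split}
If $p'$ is obtained from a nontrivial $p\in P_n$ by splitting the $i$-th strand, then $\ell(p')=\ell(p)$. In particular, $p'$ is positive if and only if $p$ is.
\end{lem}

\begin{proof}
Let $S=S(p')$, and suppose that $i+1\in S$. The set
$$
R=(S\setminus\{i+1\})\cup\{i\}
$$
precedes $S$, so $p'_R=1$. If $i\notin S$, then $p'_S=p'_R$, as one sees by sliding the strand $z_i+\varepsilon$ onto $z_i$. If $i\in S$, then $p'_S$ is obtained from $p'_R$ by splitting a strand. In both cases $p'_S=1$, a contradiction.

So $S(p')$ is found among the sets which avoid $i+1$. The sub-braids of $p'$ on these sets are the sub-braids of $p$, listed in the same order, because deleting the strand $i+1$ turns $p'$ into $p$ and renumbers the other strands increasingly. The first nontrivial one is therefore $\ell(p)$.
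\end{proof}

Let $Q$ be the set of elements $(T,p,T)\in PBV$ with $p$ positive. By Lemma~\ref{L:split}, this condition does not depend on the representative.

\begin{cor}\label{C:PBV}
The set $Q$ is a cone of $PBV$, and it is invariant under conjugation by $BF$. In particular, $PBV$ is bi-orderable.
\end{cor}

\begin{proof}
Each property follows from the corresponding one in Proposition~\ref{P:cone}. The inverse of $(T,p,T)$ is $(T,p^{-1},T)$, so $PBV=Q\sqcup\{1\}\sqcup Q^{-1}$. After expanding, two elements of $Q$ can be written as $(T,p,T)$ and $(T,q,T)$ with $p$ and $q$ positive, and their product $(T,pq,T)$ lies in $Q$. Likewise, given $x\in Q$ and $g\in BF$, we can write $x=(T,p,T)$ with $p$ positive and $g=(T,q,U)$. Then $g^{-1}xg=(U,q^{-1}pq,U)\in Q$.
\end{proof}

\begin{thm}\label{T:main}
The pure braided Thompson's group $BF$ admits a bi-order.
\end{thm}

\begin{proof}
We check that $C=Q\cup\rho^{-1}(F^+)$ is a cone. Both parts are invariant under conjugation. If $x,y\in C$, then either both lie in $Q$, and so does $xy$, or else $\rho(xy)\in F^+$. Finally, $PBV=Q\sqcup\{1\}\sqcup Q^{-1}$, while the complement of $PBV$ is the disjoint union of $\rho^{-1}(F^+)$ and its inverse. Hence $BF=C\sqcup\{1\}\sqcup C^{-1}$.
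\end{proof}

The order is as explicit as the cones $C_k$, for which one may take those of~\cite{KR}. A nontrivial element $(T,p,U)$ has the sign of $(T,U)$ in $F$ when the two trees differ, and the sign of the leading braid of $p$ when they agree.

\end{document}
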